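# The standard completeness problem for Łukasiewicz logic with nested probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** The logic SFP(Ł,Ł) of Flaminio and Montagna is the logic of MV-algebras with an internal state. We show that it is incomplete for real-valued probability. It cannot be completed by finitely many axioms and truth-preserving rules, nor by any set of axioms in a bounded number of variables. We then give a finite calculus, using two fresh-variable rules, that is complete. Finally, we show that SFP(Ł,Ł) itself is the logic of finite probability spaces with operator-valued weights, and that it is decidable.

## 1. Introduction

Georgescu and Mureşan [GM] introduced states with values in an arbitrary residuated lattice as a foundation for probabilistic many-valued logics. They asked for completeness theorems with respect to probabilistic Kripke models. The underlying question is whether the algebraic axioms for states capture probability.

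Algebra-valued states arise naturally when probability can be nested, since the probability of an event is then itself an event. The basic system of this kind is SFP = SFP(Ł,Ł) [FM09]. It is algebraizable, and its algebras are the **SMV-algebras**. These are MV-algebras with an operation $P$ satisfying
$$P1=1,\quad P\neg x=\neg Px,\quad P(x\oplus y)=Px\oplus P(y\wedge\neg x),\quad P(Px\oplus Py)=Px\oplus Py.$$
In the terminology of [GM], $P$ is an order-preserving type I state that retracts the algebra onto a subalgebra. We have $\Gamma\vdash\beta$ in SFP exactly when every valuation in an SMV-algebra that sends $\Gamma$ to $1$ sends $\beta$ to $1$.

A **real model** is an algebra $[0,1]^X$, where $X$ is a finite probability space and $Pf$ is the constant function equal to the expectation of $f$. Worlds of weight zero are allowed. Write $\models_{\mathbb R}$ for consequence in these algebras, and call their valid formulas **real tautologies**. Arbitrary probability spaces, and the σ-simple algebras of [FM09], give the same finite consequence relation (§2). The **standard completeness problem** asks whether SFP proves every real tautology.

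### Previous results

Without nesting, completeness is known. Flaminio and Godo [FG] proved it for finite-valued events, and Flaminio [F] settled the infinite-valued case in 2021. Lapenta, Napolitano and Spada [LNS] proved completeness of that logic for the two-sorted states of Kroupa and Marra [KM].

With nesting, Flaminio and Montagna proved algebraic completeness [FM09]. They also compared the algebraic and real semantics and gave complexity upper bounds for the latter [FM11]. Dvurečenskij, Kowalski and Montagna [DKM] proved standard completeness in the special case where $P$ is an endomorphism. To my knowledge, both standard completeness and decidability of SFP have remained open.

### New results

**Theorem 1.**

(a) The real tautology $P(x\odot Py)\to P(y\wedge Px)$ is not provable in SFP.

(b) Every first-order sentence true in all two-world real models is true in some SMV-algebra that refutes a real tautology. Hence no finite system of axioms and rules that preserve truth in each real model proves all real tautologies.

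(c) For every $k$, some SMV-algebra satisfies all real tautologies in at most $k$ variables but refutes another real tautology.

A finite calculus becomes possible if a proof may enlarge the probability space. Let $\mathrm{SFP}^+$ extend SFP by the axiom scheme and rule

- **(M)** $P(x\odot P(y\odot Pz))\to P(y\wedge P(x\wedge Pz))$;
- **(N)** from $\psi\vee\neg P(\chi\wedge P\chi)$ infer $\psi\vee\neg P\chi$.

In the style of Tseitin's extension rule, a derivation may also contain lines

- **(Split)** $(z\wedge(\chi\to\psi))\vee(\neg z\wedge(\psi\to\chi))$;
- **(Coin)** $(z\vee\neg z)\wedge(Pz\leftrightarrow P\psi)$.

In such a line, $z$ must be a variable that does not occur in $\psi$, $\chi$, the premises, the conclusion or any earlier line.

**Theorem 2.** For finite $\Gamma$, $\mathrm{SFP}^+$ derives $\beta$ from $\Gamma$ if and only if $\Gamma\models_{\mathbb R}\beta$.

We also identify what the original axioms describe. An **operator model** consists of a totally ordered abelian group $G$ with strong unit $u$, a finite set $X$, and order-preserving endomorphisms $T_\omega$ of $G$, for $\omega\in X$, whose sum is the identity. Its algebra is $[0,u]^X$, with $Pf$ the constant $\sum_\omega T_\omega f(\omega)$. Real models are the case $(G,u)=(\mathbb R,1)$.

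**Theorem 3.** The theorems of SFP are exactly the formulas valid in all operator models. Derivability in SFP from finitely many premises is decidable. Thus the equational and quasi-equational theories of SMV-algebras are decidable.

In §8 we also show that the set of real tautologies is $\forall\mathbb R$-complete.

## 2. Preliminaries

All groups are abelian. Every MV-algebra is the interval $[0,u]$ of an ℓ-group $H$ with strong unit $u$, where $x\oplus y=(x+y)\wedge u$ and $\neg x=u-x$ [CDM]. An internal state extends uniquely to a positive group endomorphism $E$ of $H$ [KM, §2]. This $E$ is a projection onto an ℓ-subgroup containing $u$. Conversely, every such positive projection defines an SMV-algebra. In particular, operator models are SMV-algebras. The map $E$ extends to $H\otimes\mathbb Q$ and passes to quotients by $E$-invariant ℓ-ideals.

We use three standard facts.

- **(F1)** The minimal prime ideals $Q$ of an ℓ-group have zero intersection, and the quotients by them are totally ordered. If $0\le h\in Q$, then $h\wedge b=0$ for some $b\notin Q$ [BKW].
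- **(F2)** Over a fixed ordered field, the theory of totally ordered vector spaces with a constant $u>0$ is complete and eliminates quantifiers [D, Ch. 1].
- **(F3)** The theory of real closed fields is complete and decidable (Tarski).

**Flattening.** Replace a finite set of premises by its conjunction $\alpha$. Let $\beta$ be the conclusion, and let $x=(x_1,\dots,x_n)$, $n\ge1$, include all variables involved. List the subformulas of $P\alpha$ and $\beta$ that begin with $P$ as $P\gamma_1,\dots,P\gamma_m$, with $\gamma_m=\alpha$.

For a subformula $\psi$, obtain $\psi^\circ(x,p)$ by replacing each outermost $P\gamma_j$ by a variable $p_j$. Put $f_j=\gamma_j^\circ$ and $f=(f_1,\dots,f_m)$. Given a valuation $a$ of $x$ in an SMV-algebra, induction on depth shows that
$$p_j=Pf_j(a,p)\qquad(1\le j\le m)\tag{1}$$
has the unique solution $p_j=P\gamma_j(a)$. For this solution, $\psi(a)=\psi^\circ(a,p)$.

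**Cells.** For a finite set $L$ of integer linear forms in $(u,x,p)$ and $s\in\{\pm1\}^L$, the *cell* $s$ is defined by
$$0\le x_i,p_j\le u,\qquad s_\ell\,\ell(u,x,p)\ge0\quad(\ell\in L).$$
One can compute $L$ so that on each cell, in every unital ℓ-group, each $f_j$ equals a fixed integer linear form. Indeed, at each occurrence of $\oplus$, put in $L$ all forms $u-\ell-\ell'$, where $\ell,\ell'$ are possible forms of its two arguments.

**Other real semantics.** For a measurable valuation on any probability space, (1) says that $p$ is the mean of the bounded random vector $f(a(\omega),p)$. The mean lies in the convex hull of the range. By Carathéodory's theorem it is a convex combination of at most $m+1$ values. Add, with weight zero, a world where $\beta$ fails. Thus every refutation of $\alpha\models\beta$ on a probability space yields a real countermodel with at most $m+2$ worlds.

This covers σ-simple algebras, meaning semisimple algebras in which the image of $P$ is simple. By the Kroupa–Panti theorem [K, P], they are algebras of continuous functions with $P$ given by integration.

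## 3. Proof of Theorem 1(a) and (b)

On $[0,1]$ we have $a\odot b\le ab\le a\wedge b$. So in a real model
$$P(x\odot Py)\le Px\cdot Py\le P(x\wedge Py).\tag{2}$$

**(a)** Validity follows from (2) and its version with $x,y$ exchanged. For unprovability, take $G=\mathbb R^2$ ordered lexicographically, $u=(1,0)$, and three worlds with
$$T_1(a,b)=(\tfrac a3,\,a+\tfrac b3),\qquad T_2(a,b)=(\tfrac a3,\,\tfrac b6),\qquad T_3(a,b)=(\tfrac a3,\,-a+\tfrac b2).$$
These maps preserve order and sum to the identity. Let $x,y$ be the indicators of worlds 1 and 2. Then
$$P(x\odot Py)=T_1T_2u=(\tfrac19,\tfrac13)>(\tfrac19,\tfrac16)=T_2T_1u=P(y\wedge Px).\qquad∎$$

**(b)** Let $\Phi$ hold in all two-world real models. The operator model with weights $T$ and $\mathrm{id}-T$ is uniformly definable in $(G,+,<,u,T)$. So $\Phi$ translates into a sentence $\Phi^*$ about such structures.

Fix a transcendental $\theta\in(0,1)$. Consider the following axioms:

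- $G$ is a divisible totally ordered group, $u>0$, and $T$ is additive;
- for each $r\in\mathbb Z[t]$ with $r(\theta)>0$, the map $r(T)$ is surjective and strictly increasing.

Their models are the ordered $\mathbb Q(\theta)$-vector spaces with $T$ acting as $\theta$. By (F2) the theory is complete. Since $\Phi^*$ holds in its model $\mathbb R$, finitely many of the axioms imply $\Phi^*$.

Choose $\eta\in(\theta,1)$ so close to $\theta$ that $r(\eta)>0$ for the finitely many polynomials involved. These axioms then hold in lexicographic $\mathbb R^2$ with
$$u=(1,0),\qquad T(a,b)=(\theta a,\eta b).$$
The corresponding operator model therefore satisfies $\Phi$.

Choose positive integers $c,N$ with $\theta<c/N<\eta$. By McNaughton's theorem and (F2), there is a formula $\tau(x,y)$ whose value in every operator model is the truncation to $[0,u]$ of
$$(cu-N\,Px)\wedge\big(N\,P(x\odot Py)-c\,Py\big).$$
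By (2), these two quantities cannot both be positive in a real model. So $\neg\tau$ is a real tautology.

In our operator model, let $x$ be the indicator of the first world and let $y$ be the constant $(0,1)$. The two quantities are $(c-N\theta,0)$ and $(0,N\eta-c)$. Both are positive, so $\neg\tau$ fails.

For the assertion about calculi, let $\Phi$ be the conjunction of the identities and quasi-identities expressing the axioms and rules. ∎

The same proof works after adding any pointwise connectives definable in $(\mathbb R,+,<,1)$, such as rational constants or the Baaz operator $\Delta$.

## 4. Proof of Theorem 1(c)

The result is analogous to Isbell's non-finite-basis theorem for the ℓ-ring identities of $\mathbb R$ [I]. We perturb a model so that a long cyclic law fails, while the perturbation can be undone on every $k$-generated subalgebra.

Fix an odd $n\ge\max(5,k+4)$. Indices are taken modulo $n$. Put
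$$S_n=\bigvee_i\big(P(x_i\odot Py_{i+2})\to P(x_{i+1}\wedge Py_i)\big).$$
If $S_n$ failed in a real model, (2) would give $Px_i\cdot Py_{i+2}>Px_{i+1}\cdot Py_i\ge0$ for every $i$. This is impossible, because the two sides have the same product over $i$. So $S_n$ is a real tautology.

**The unperturbed model.** Choose algebraically independent positive reals $a_0,\dots,a_{n-1}$. Let $V$ be their $\mathbb Q$-span, and put $q_i=a_ia_{i+1}$. Order $R=\mathbb R[\varepsilon]/(\varepsilon^5)$ by the sign of the lowest-degree term. Write $g_j$ for the coefficient of $\varepsilon^j$ in $g$.

Let $B$ be the operator model over $(R,1)$ on $X=(\mathbb Z/n)\cup\{*\}$ whose weights are multiplication by $q_i\varepsilon^2$ and by $1-\sum_iq_i\varepsilon^2$.

This model satisfies every real tautology. Indeed, it is a quotient of the same model over $\mathbb R[\varepsilon]$. Evaluating a formula there involves finitely many comparisons of polynomials. All are preserved when $\varepsilon$ is replaced by a sufficiently small positive real.

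**The perturbed model.** Let $t_i:V\to\mathbb Q$ extract the coefficient of $a_{i+2}$. On $G=\{g\in R:g_1\in V\}$ define
$$T_ig=q_i\varepsilon^2g+t_i(g_1)\varepsilon^4,\qquad T_*=\mathrm{id}-\sum_iT_i.$$
If $g_1\ne0$, then $q_i\varepsilon^2g$ has a nonzero term of degree at most 3. Hence $T_i$ preserves order. So does $T_*$, since it preserves lowest-degree terms. Let $A$ be the resulting operator model on $X$.

Take $x_i$ to be the indicator of $i$, and $y_i$ the constant $a_i\varepsilon$. The two sides of the $i$-th implication in $S_n$ are
$$a_ia_{i+1}a_{i+2}\varepsilon^3+\varepsilon^4\qquad\text{and}\qquad a_ia_{i+1}a_{i+2}\varepsilon^3.$$
Thus $A$ refutes $S_n$. It remains to embed each $k$-generated subalgebra of $A$ in $B$.

**Lemma 4.** If $W\subseteq V$ is a subspace of dimension at most $k$, there are $\mathbb Q$-linear maps $D_*:V\to\mathbb R$ and $D':\mathbb R\to\mathbb R$ such that
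$$D'(q_iw)=q_iD_*(w)-t_i(w)\qquad\text{for all }i\text{ and all }w\in W.$$

*Proof.* Let $Z$ be the kernel of the map $V^n\to\mathbb R$, $(v_i)\mapsto\sum_iq_iv_i$. The only coincidences among the monomials $q_ia_l$ are $q_ia_{i+2}=q_{i+1}a_i$. So $Z$ has a basis $\rho_0,\dots,\rho_{n-1}$, where $\rho_i$ has $a_{i+2}$ in position $i$, has $-a_i$ in position $i+1$, and is zero elsewhere.

The $i$-th entry of $\sum_lc_l\rho_l$ is $c_ia_{i+2}-c_{i-1}a_{i-1}$. If all $c_l$ are nonzero, the entries with $1\le i\le n-3$ are linearly independent, by triangularity. Since $n-3>k$, such a vector is not in $W^n$. A rational vector space is not a finite union of proper subspaces. Hence there is one index $j$ such that
$$Z\cap W^n\subseteq\operatorname{span}\{\rho_i:i\ne j\}.$$

As $n$ is odd, the edges $i\to i+2$ form a single cycle. Deleting one edge leaves a path, so there are reals $d_i$ with
$$d_{i+2}-d_i=(a_ia_{i+1}a_{i+2})^{-1}\qquad(i\ne j).$$
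Set $D_*(a_i)=d_ia_i$. The linear map $(v_i)\mapsto\sum_i(q_iD_*(v_i)-t_i(v_i))$ sends $\rho_i$ to $a_ia_{i+1}a_{i+2}(d_{i+2}-d_i)-1$. It therefore vanishes on $Z\cap W^n$, and induces a linear map $D'$ on $\sum_iq_iW$. Extend $D'$ to $\mathbb R$. ∎

Given $k$ elements of $A$, let $W$ be spanned by the $\varepsilon$-coefficients of their values at $*$. They lie in the unital ℓ-subgroup
$$H_W=\{h\in G^X:h(*)_1\in W\}.$$
This subgroup is closed under $E$, because $Eh=h(*)+\sum_iT_i(h(i)-h(*))$ and $(T_ig)_1=0$.

Define $D_i(v)=(t_i(v)+D'(q_iv))/q_i$ for $v\in V$. By Lemma 4, $D_i=D_*$ on $W$. For $\omega\in X$ define $\psi_\omega:G\to R$ by
$$\psi_\omega(g)=g+D_\omega(g_1)\varepsilon^2+D'(g_3)\varepsilon^4.$$
These maps are additive, fix 1, and preserve lowest-degree terms. Hence $(\Psi h)(\omega)=\psi_\omega(h(\omega))$ is a unital ℓ-embedding $H_W\to R^X$. For all $g\in G$,
$$\psi_\omega(T_ig)=q_i\varepsilon^2g+\big(t_i(g_1)+D'(q_ig_1)\big)\varepsilon^4=q_i\varepsilon^2\psi_i(g).$$
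For $h\in H_W$, the value $\psi_\omega(h(*))$ does not depend on $\omega$. Therefore
$$\psi_\omega(Eh)=\psi_*(h(*))+\sum_iq_i\varepsilon^2\big(\psi_i(h(i))-\psi_*(h(*))\big).$$
The right side is the expectation of $\Psi h$ in $B$. So $\Psi$ gives the required embedding. ∎

## 5. Proof of Theorem 2

**Soundness.** By (2), the product $Px\cdot Py\cdot Pz$ lies between the two sides of (M). Rule (N) is sound because $P\chi>0$ implies $P(\chi\wedge P\chi)>0$.

A (Split) line is satisfied by letting $z$ be the indicator of $\{\chi\le\psi\}$. For (Coin), multiply the probability space by a two-point space with weights $P\psi$ and $1-P\psi$, and let $z$ indicate the first point. Neither change affects formulas without $z$. Soundness follows by induction along a derivation.

**Completeness.** Suppose that $\beta$ is not derivable from $\alpha$ in $\mathrm{SFP}^+$.

*Step 1: an algebra with witnesses.* Choose a sequence of extension lines, each introducing a fresh variable. Arrange that every pair of formulas in the old and new variables eventually receives a (Split) line, and every formula a (Coin) line. Close these lines and $\alpha$ under SFP, (M) and (N).

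The closure omits $\beta$. Otherwise, placing a finite initial segment of the extension lines first would give a legitimate derivation of $\beta$.

Its Lindenbaum algebra is an SMV-algebra $[0,u]\subseteq H$ satisfying (M) and (N). It has a valuation $a$ with $\alpha(a)=u\ne\beta(a)$. Put $G=E(H)$.

Each Boolean element $e$ determines a direct factor of $H$. Its projection $\pi_e$ satisfies $\pi_eh=e\wedge h=e\odot h$ for $h\in[0,u]$. The extension lines give two properties.

- Every $g\in G\cap[0,u]$ equals $Pe$ for some Boolean $e$.
- For every $h\in H$ there is a Boolean $e$ with $\pi_eh\ge0\ge\pi_{\neg e}h$.

For the second, apply (Split) with $\psi=h^+\wedge u$ and $\chi=h^-\wedge u$, and check the conclusion in totally ordered quotients.

*Step 2: $G$ is a commutative ring.* Define positive endomorphisms $T_e=E\pi_e$ of $G$. Axiom (M) gives $T_eT_{e'}g\le T_{e'}T_eg$ for $g\in G\cap[0,u]$. By symmetry and additivity, the $T_e$ commute.

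Let $\mathcal R$ be the ring they generate. The map $\mathcal R\to G$, $r\mapsto ru$, is surjective by the first property above. It is injective because $ru=0$ implies $r(r'u)=r'(ru)=0$ for all $r'\in\mathcal R$. Transporting multiplication makes $G$ a commutative ring with identity $u$, and
$$E(\pi_eg)=Pe\cdot g\qquad(g\in G).\tag{3}$$
Every positive element of $G$ is a sum of elements $Pe$, so products of nonnegative elements are nonnegative. Thus $|g|\le Nu$ implies $|gg'|\le N|g'|$. Every ℓ-ideal of $G$ is therefore a ring ideal.

*Step 3: an ordered field.* By (F1), choose a minimal prime $Q$ of $H$ omitting $u-\beta(a)$. Then $D=G/(G\cap Q)$ is a totally ordered ring.

Suppose $g\in G\cap[0,u]$ and $g^2\in Q$. By (F1), $b\wedge g^2=0$ for some $b\in[0,u]\setminus Q$. Write $g=Pe$ with $e$ Boolean. By (3), $g^2=P(e\wedge Pe)$. Rule (N) gives $b\wedge g=0$, so $g\in Q$.

Hence $dd'\ge(d\wedge d'\wedge1)^2>0$ for all positive $d,d'\in D$. So $D$ is a domain and embeds in a real closed field $F$. Excluding nilpotents plays a similar role for MV-algebras with product [Mo].

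*Step 4: conditional means as worlds.* Let $p\in G^m$ solve (1), and use bars for images in $D$. Split each element $\ell(u,a,p)$, $\ell\in L$, by a Boolean element. Taking meets gives a Boolean partition $(e_s)$ of $u$ such that $\pi_{e_s}(u,a,p)$ lies in cell $s$. Put
$$I_s(h)=\overline{E(\pi_{e_s}h)},\qquad\mu_s=I_s(u).$$
The maps $I_s$ are additive and positive, and $\sum_sI_s(h)=\overline{Eh}$. In particular $\sum_s\mu_s=1$. If $\mu_s=0$, then $I_s=0$, since $u$ is a strong unit. Discard those $s$.

For the others, put $b_s=I_s(a)/\mu_s\in[0,1]_F^n$. By (3), every integer linear form $\ell$ satisfies
$$I_s\big(\ell(u,a,p)\big)=\mu_s\,\ell(1,b_s,\bar p).$$
So $(1,b_s,\bar p)$ also lies in cell $s$. Since $f_j$ is a fixed linear form on that cell,
$$I_s\big(f_j(a,p)\big)=\mu_sf_j(b_s,\bar p).$$
Taking $j=m$, and separately summing over $s$, gives
$$\alpha^\circ(b_s,\bar p)=1,\qquad\bar p_j=\sum_s\mu_sf_j(b_s,\bar p).\tag{4}$$

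The image of $a$ in $(H/Q)\otimes\mathbb Q$ is a solution $b$ of
$$b\in[0,1]^n,\qquad\alpha^\circ(b,\bar p)=1>\beta^\circ(b,\bar p).\tag{5}$$
These are ordered-group conditions with parameters in $D$. By (F2), they also have a solution in $F$.

By (F3), there are real $\mu_s,b_s,b,\bar p$, with entries in $[0,1]$, satisfying (4), (5) and $\sum_s\mu_s=1$. Take the $b_s$ as worlds of weight $\mu_s$, and $b$ as a world of weight zero. By (1), this real model satisfies $\alpha$ and refutes $\beta$. ∎

## 6. The semantics of SFP

We characterize unprovability by a self-referential form of de Finetti's coherence criterion; compare [Mu]. Prices may be non-Archimedean, but stakes must be rational.

**Lemma 5.** One can compute $n$-tuples $c_1(p),\dots,c_k(p)$ of rational vector-lattice terms in $u,p$, with values in $[0,u]^n$, such that
$$\lambda\cdot f(x,p)\ge\bigwedge_{i=1}^k\lambda\cdot f(c_i(p),p)$$
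in every divisible unital ℓ-group, for all $\lambda\in\mathbb Q^m$ and all $x,p$ with entries in $[0,u]$.

*Proof.* Consider the equations $\ell=0$ for $\ell\in L$, together with $x_i=0$ and $x_i=u$. For each choice of $n$ equations with independent $x$-parts, solve for $x$ and truncate the solution to $[0,u]^n$. These are the $c_i$.

Over $\mathbb R$, with $u,p$ fixed, each cell is a polytope in $x$ on which $\lambda\cdot f$ is affine. Its minimum is attained at a vertex, which is some $c_i(p)$. The inequality transfers to the general case by (F2) and (F1). ∎

Put $w_i(p)=f(c_i(p),p)-p$.

**Lemma 6.** Let $G$ be a totally ordered $\mathbb Q$-vector space with strong unit $u$. Let $X$ be finite and nonempty, and let $S\subseteq G^X$ be a subspace containing the constants. Suppose $E:S\to G$ is linear and $Es\ge\min s$ for all $s\in S$. Then $E$ is the restriction of the expectation of an operator model on $X$ over an extension of $(G,u)$.

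*Proof.* Applying the hypothesis to $\pm g$ shows that $E$ fixes constants. Let $h\in G^X$. For $s,s'\in S$,
$$\min(s+h)+\min(s'-h)\le\min(s+s')\le Es+Es'.$$
By compactness, some ordered extension $G'=G+\mathbb Qc$ contains an element $c$ with
$$\min(s+h)-Es\ \le\ c\ \le\ Es'-\min(s'-h)\qquad(s,s'\in S).$$
Since $\min h\le c\le\max h$, the unit remains strong.

On $S+\mathbb Qh+G'$ put $E'(s+qh+g')=Es+qc+g'$. By the choice of $c$, this value is at least $\min(s+qh+g')$. Applying that inequality to a representation of zero and to its negative shows that $E'$ is well defined. So $E'$ extends $E$ and satisfies the same hypothesis.

Iterate through all $h\in G^X$, taking unions at limit stages. Then repeat the whole process countably many times. Since $X$ is finite, the union is a positive linear map $E:G_\infty^X\to G_\infty$ fixing constants. Define $T_\omega g$ to be its value on the function equal to $g$ at $\omega$ and zero elsewhere. ∎

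**Proposition 7.** The following are equivalent.

(i) $\alpha\nvdash\beta$ in SFP.

(ii) In some totally ordered $\mathbb Q$-vector space there are $u>0$, $b\in[0,u]^n$ and $p\in[0,u]^m$ such that
$$p_m=\alpha^\circ(b,p)=u>\beta^\circ(b,p),$$
and no $\lambda\in\mathbb Q^m$ satisfies $\lambda\cdot w_i(p)>0$ for all $i$.

(iii) For some valuation in an operator model, there is a world at which $\alpha\wedge P\alpha$ has value $u$ and $\beta$ does not.

*Proof.* (i)⇒(ii). Take a countermodel $(H,u,E)$ with $H$ divisible. Let $a$ be the valuation, and let $p$ solve (1). By Lemma 5,
$$\lambda\cdot(f(a,p)-p)\ge\bigwedge_i\lambda\cdot w_i(p).$$
The map $E$ sends the left side to zero and fixes the right side. So $\bigwedge_i\lambda\cdot w_i(p)\le0$ for every rational $\lambda$. Also $p_m=P\alpha(a)=u$. Pass to a totally ordered ℓ-group quotient of $H$ in which $\beta(a)\ne u$, and let $b$ be the image of $a$.

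(ii)⇒(iii). Let $G$ be spanned by $u$ and the entries of $b,p$. On $X=\{0,\dots,k\}$ set $a(0)=b$ and $a(i)=c_i(p)$. Define
$$E\big(g+\lambda\cdot f(a,p)\big)=g+\lambda\cdot p\qquad(g\in G,\ \lambda\in\mathbb Q^m).$$
By (ii), the proposed value is at least the minimum of the function. As in Lemma 6, this also shows that $E$ is well defined. Lemma 6 gives an operator model in which (1) holds. World $0$ is as required.

(iii)⇒(i). Put $h=u-\alpha(a)\ge0$. Since $P\alpha$ is constant, $Eh=0$. So $E$ vanishes on the ℓ-ideal $J$ generated by $h$. All members of $J$ vanish at the given world, hence $u-\beta(a)\notin J$. The quotient by $J$ satisfies $\alpha$ and refutes $\beta$. ∎

Taking $\alpha=1$ proves the first assertion of Theorem 3.

## 7. Decidability of SFP

We decide condition (ii) of Proposition 7. Its quantifier over rational stakes prevents a direct use of Tarski's theorem.

Put $z=(u,b,p)$ and $d=1+n+m$. Split into finitely many cases according to the comparisons made in evaluating $\alpha^\circ$, $\beta^\circ$ and the $w_i$. In each case the $w_i$ are rational linear maps of $z$. The other requirements are finitely many rational linear equations and inequalities.

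The entries of $z$ span an ordered $\mathbb Q$-vector space of dimension at most $d$. By Hahn's theorem it embeds in lexicographic $\mathbb R^d$. So we may take the space in (ii) to be $\mathbb R^d$ and regard $z$ as a point of $\mathbb R^N$, where $N=d^2$.

Below, *definable* means definable without parameters in the ordered field $\mathbb R$. Each case now provides a definable set $C\subseteq\mathbb R^N$ and rational bilinear forms $B_{it}(\lambda,z)$, for $i\le k$ and $t\le d$. Call $z\in C$ **good** if no rational $\lambda$ makes all $k$ vectors
$$\big(B_{i1}(\lambda,z),\dots,B_{id}(\lambda,z)\big)$$
lexicographically positive. We must decide whether a good point exists.

A subspace $U\subseteq\mathbb R^N$ is *rational* if it has a rational basis. A point of $U$ is *generic in $U$* if it lies in no proper rational subspace of $U$. For rational $U$, let $S_U$ consist of those $z\in C\cap U$ for which there are no **real** $\lambda$ and indices $s_1,\dots,s_k$ such that, for every $i$,
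$$B_{is_i}(\lambda,z)>0,\qquad B_{it}(\lambda,\cdot)\text{ vanishes on }U\text{ for all }t<s_i.\tag{6}$$
A definition of $S_U$ can be computed from a basis of $U$.

**Lemma 8.** Every good point of $U$ lies in $S_U$. Every point of $S_U$ that is generic in $U$ is good.

*Proof.* The vanishing conditions in (6) define a rational subspace of stakes, and the other conditions are open. So if (6) has a real solution, it has a rational one. For $z\in U$, that solution shows that $z$ is not good.

Conversely, let $z$ be generic in $U$, and suppose a rational $\lambda$ makes all $k$ vectors positive. Let $s_i$ be the position of the first nonzero entry of the $i$-th vector. For $t<s_i$, the rational form $B_{it}(\lambda,\cdot)$ vanishes at $z$, hence on $U$. So (6) holds and $z\notin S_U$. ∎

**Lemma 9.** Given a rational subspace $U$ and a definable $S\subseteq U$, an algorithm either establishes that $S$ has a point generic in $U$, or finds finitely many proper rational subspaces of $U$ covering $S$.

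*Proof.* Run two searches in parallel. The first enumerates finite families of proper rational subspaces of $U$, including the empty family. It tests by (F3) whether they cover $S$.

The second searches for a nonempty, locally closed, definable set $M\subseteq S$ such that:

1. every real linear form either vanishes on $M$ or has nowhere dense zero set in $M$;
2. no proper rational subspace of $U$ contains $M$.

All these conditions except (2) are first-order, and hence decidable. To test (2), find real algebraic points of $M$ spanning $\operatorname{span}_{\mathbb R}M$. They exist and can be found by (F3). Expand them in a $\mathbb Q$-basis of a number field containing their coordinates. The resulting rational coefficient vectors span the smallest rational subspace containing $M$.

Suppose the second search succeeds. Each of the countably many rational forms that is nonzero on $U$ has nowhere dense zero set in $M$. Since $M$ is locally compact, Baire's theorem gives a point of $M$ generic in $U$.

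It remains to see that one search succeeds. Every semialgebraic set over a real closed field is a finite union of Nash submanifolds, each Nash diffeomorphic to an open cube [BCR, §2.9]. Apply this over the real algebraic numbers and extend to $\mathbb R$, where Nash maps are analytic [BCR, §8.1]. Thus $S$ is a finite union of definable, connected, analytic submanifolds.

Each of them is locally closed and satisfies condition (1), by the identity theorem. If one also satisfies condition (2), the second search succeeds. Otherwise the first does. ∎

To decide whether $U$ contains a good point, apply Lemma 9 to $S_U$. If a generic point exists, answer yes. Otherwise, recursively test the finitely many covering subspaces, and answer yes exactly when one of them contains a good point.

Lemma 8 proves correctness. The recursion terminates because it branches finitely and the dimension decreases. Starting from $U=\mathbb R^N$ completes the proof of Theorem 3. ∎

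## 8. Complexity of the real tautologies

**Proposition 10.** The set of real tautologies is $\forall\mathbb R$-complete.

*Proof.* By §2, a countermodel needs at most $m+2$ worlds. Use one real unknown for each weight and for each subformula at each world. This expresses non-validity by an existential sentence of polynomial size.

For hardness, we use the theorem of Mnëv and Shor [Mn, S]: it is $\exists\mathbb R$-complete to decide whether prescribed nonzero orientations of all triples are realized by points in the plane. Put $L_{ij}=P(x_i\odot Py_j)$ and $U_{ij}=P(x_i\wedge Py_j)$. Take the disjunction, over positively oriented triples $(i,j,l)$, of
$$(L_{ij}\oplus L_{jl}\oplus L_{li})\to(U_{ji}\oplus U_{lj}\oplus U_{il}).$$
If it fails in a real model, (2) shows that the points $(Px_i,Py_i)$ have all the required determinants positive.

Conversely, move a realization into $[0,\frac12]^2$. Choose Boolean events $x_i,y_i$ whose probabilities are the coordinates. Then $L_{ij}=U_{ij}=Px_i\cdot Py_j$, no sum is truncated, and the formula fails. ∎

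Two questions remain. The algorithm of §7 comes with no complexity bound. Also, Theorem 1(b) concerns truth-preserving rules, and does not exclude a finite calculus using substitution-invariant rules that are merely admissible.
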